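\documentclass[prl,onecolumn]{revtex4}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dissolution of Dark--Bright Solitons in Inhomogeneous Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A weak force $F$ on the bright component of a dark--bright soliton drives it along an adiabatic trajectory on which its width diverges in finite time. For equal interaction strengths and a uniform dark background, we prove the adiabatic equation of motion up to this singularity, and prove that it fails there. During a time of order $F^{-4/5}$ the bright atoms obey a non--linear Schr\"odinger equation whose coupling touches zero and which contains no small parameter. The error in the predicted position rises from at most order one to order $F^{-1/5}$, and then exceeds every multiple of $F^{-1/5}$. Under a uniform force this error is not recovered on the return journey.
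\end{abstract}

\maketitle

% Introductory paragraph

A soliton in a slowly varying potential moves like a particle. An unusual example is the dark--bright soliton of a two-component Bose-Einstein condensate, in which atoms of one species fill a density notch in the other. Busch and Anglin \cite{BA} obtained its low-velocity equation of motion from approximate conservation of energy. They found that it accelerates against a force on the bright atoms, and concluded that it can escape from a trap. At larger velocities the same reasoning gives a periodic dispersion relation, and so predicts Bloch oscillations \cite{Kosevich,Bresolin}, which have been observed in a weakly immiscible mixture \cite{Rabec}. A positive-mass branch for equal interaction strengths, and the spreading of driven solitons in simulations, have also been reported \cite{Gao}. Adiabatic motion has been proved for scalar bright solitons \cite{FGJS}, and recently for grey solitons in a field coupled to the momentum density \cite{HM}. These theorems keep the soliton within a compact range of shapes, but a driven dark--bright soliton leaves every such range in finite time. In this Letter we prove its equation of motion up to that time, find the scale on which it fails, and derive the equation that replaces it.

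% Solitons and the adiabatic equation

With equal interaction strengths, and the dark chemical potential scaled to one, the two components obey the non--linear Schr\"odinger equations (NLSEs)
\begin{equation}
i\dot\psi_{D,B}=-\tfrac12\psi_{D,B}''+(V_{D,B}+\eta)\psi_{D,B},\qquad \eta=|\psi_D|^2+|\psi_B|^2-1 .
\label{gp}
\end{equation}
We take $V_D=0$ except in a closing remark. Write $m=|\psi_B|^2$, $j=\im\bar\psi_B\psi_B'$, $\psi_D=\sqrt n\,e^{i\theta}$, $h=1-n$ and $s=\theta'$. The bright number, internal energy and momentum are
\begin{equation}
N=\int m,\qquad E=\frac12\int\bigl(|\psi_D'|^2+|\psi_B'|^2+\eta^2\bigr),\qquad P=P_B+P_D=\int j-\int hs .
\end{equation}
For $V_B=0$ and $0<\beta\le\pi/2$, the soliton is, with $y=x-vt$ and up to a time-dependent phase of $\psi_B$,
\begin{equation}
\psi_D=\sin\beta\tanh\kappa y+i\cos\beta,\qquad \psi_B=e^{ivy}B,\qquad B=\sqrt{N\kappa/2}\,\sech\kappa y ,
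\end{equation}
where $\kappa^2+N\kappa/2=\sin^2\beta$ and $v=\kappa\cot\beta$ \cite{BA}. We put $g=2\kappa/N$ and $c^2=\kappa^2+v^2=g/(1+g)$, and mark soliton values by a star. Then $h_*=(1+g)m_*$, $s_*=-vh_*/n_*$, and
\begin{equation}
P=Nv+p_*,\qquad p_*=2\beta-\sin2\beta,\qquad E_*(P)=\tfrac43\kappa^3+\tfrac12Nc^2,\qquad E_*'(P)=v .
\end{equation}
As $\beta$ increases, $P$ rises from $0$ to $\pi$. We extend $E_*$ to an even function of period $2\pi$. The energy argument of Ref.~\cite{BA}, used at arbitrary velocity, gives the adiabatic equations
\begin{equation}
\dot q=E_*'(p),\quad \dot p=-NV_B'(q),\qquad\text{so that}\qquad
\ddot q=NV_B'(q)\,\frac{\kappa(2\kappa+N)^2-N}{N^2+4\kappa^2(2\kappa+N)^2}\;.
\label{ad}
\end{equation}
At rest this becomes $\ddot q=NV_B'/\sqrt{N^2+16}$, which is the equation of Busch and Anglin for $V_D=0$. The force, however, drives the momentum towards zero. In terms of $A=P/N$, the parameters $\beta$ and $v$ are odd analytic functions there, and $\kappa$ is even:
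\begin{equation}
v=A+O(A^3),\qquad \kappa=\tfrac12NA^2+O(A^4),\qquad E_*=\tfrac12NA^2-\tfrac1{24}N^3A^4+O(A^6).
\label{small}
\end{equation}
At $A=0$ the soliton is infinitely wide.

% Main result

To state our result, let $V_B(x)=W(Fx)$, where $W$ is smooth, its derivatives of second and higher order are bounded, $W(0)=0$ and $W'(0)=1$. Linear and harmonic potentials are included. Fix $N>0$, $P_0\in(0,\pi)$ and $\xi_0<0$ such that $NW(\xi_0)=-E_*(P_0)$ and $W'>0$ on $[\xi_0,0]$. We start eqs.~(\ref{gp}) from the exact soliton of momentum $P_0$ at $x=\xi_0/F$, and eqs.~(\ref{ad}) from the same position and momentum. The starting time $t_0<0$, of order $1/F$, is chosen so that $p=q=0$ at $t=0$. Let $\bar x=N^{-1}\int xm$ be the true centre of mass of the bright atoms, and let $\tau=F^{4/5}t$. There are constants $C$ and $T$, depending only on $N$, $P_0$ and $W$, for which the following hold when $F>0$ is small.

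(a) \emph{For $t_0\le t\le0$,}
\begin{equation}
|\bar x-q|\le C\Bigl(1+\frac{F^{-1/5}}{1+\tau^6}\Bigr).
\label{main}
\end{equation}
\emph{For $\tau\le-T$, the field $\psi_B$ differs by at most $C(F^{1/5}\tau^{-4}+\tau^{-10})$, in squared $L^2$ norm, from that of a soliton of momentum $p+O(F)$ centred within $C$ widths of $q$.}

(b) \emph{Every sequence $F\to0$ has a subsequence along which, uniformly on bounded intervals of $\tau$,}
\begin{equation}
F^{-2/5}\,m(q+F^{-2/5}Y,t)\to|U(Y,\tau)|^2\ \text{ in }L^1(dY),\qquad NF^{1/5}(q-\bar x)\to Z(\tau).
\end{equation}
\emph{Here $U$ is an $H^1$ solution, with $\int|U|^2=N$, of}
\begin{equation}
iU_\tau=-\tfrac12U_{YY}-\tau^2|U|^2U,\qquad\text{and}\qquad Z=\frac12\int\bigl(|U_Y|^2-\tau^2|U|^4\bigr)+\frac{N^3\tau^4}{24}
\label{inner}
\end{equation}
\emph{satisfies $0\le Z\le C\tau^{-6}$ for $\tau\le-T$.}

(c) \emph{For every such $U$, $Z(\tau)>0$ for all $\tau\ge0$, and $Z(\tau)/\tau$ is unbounded as $\tau\to+\infty$.}

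(d) \emph{For a uniform force, $V_B=Fx$, we have $\bar x\le q$ at all times, and $q-\bar x\ge F^{-1/5}/C$ throughout $0\le t\le|t_0|$. On this interval $F^{1/5}(q-\bar x)\to\infty$ whenever $F\to0$ and $\tau\to\infty$.}

Thus the adiabatic law holds until the velocity has fallen to order $F^{1/5}$. The width then saturates at order $F^{-2/5}$, and the adiabatic solution is not resumed on the other side, however weak the force. In particular the exponent $1/5$ in eq.~(\ref{main}) is optimal.

In the proof, $\|\cdot\|$ is the $L^2$ norm, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means that both $a\lesssim b$ and $b\lesssim a$. The usual contraction argument gives a smooth solution, with $\psi_B$ rapidly decreasing and $\psi_D-\psi_D(t_0)$ in every Sobolev space. It is global, because $\dot E=-\int V_B'j$ and $|d\|x\psi_B\|/dt|\le\|\psi_B'\|$ permit at most exponential growth.

% Lower bound on the energy

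We begin with a lower bound on the energy. (For small $N$, a variational construction of dark--bright solitons is given in Ref.~\cite{LM}.) Choose $\beta$, and put
\[
b=e^{-ivx}\psi_B,\qquad M=\int_{-\infty}^xm-\frac N2,\qquad \zeta=(1+g)m-h,\qquad E_c=\frac12\int\bigl(|\psi_D'|^2+c^2h^2\bigr).
\]
For any state with $N$ bright atoms, completing squares gives
\begin{align}
X&\equiv\tfrac12\|b'+gMb\|^2=\frac12\int\bigl(|b'|^2-gm^2\bigr)+\frac{g^2N^3}{24},\label{X}\\
E&=X+\frac{\|\zeta\|^2}{2(1+g)}+E_c+vP_B-\frac{Nv^2}2-\frac{g^2N^3}{24}.\label{dec}
\end{align}
Since $\tilde\jmath\equiv j-vm=\im\bar b(b'+gMb)$, we have $(P_B-Nv)^2\le\|\tilde\jmath\|_1^2\le2NX$.

Scalar dark solitons minimize the energy at fixed momentum \cite{BGS}. Precisely, $E_c\ge4c/3$ if $\psi_D$ has a zero, and otherwise $E_c\ge c\,\mathcal E(P_D)$. The even function $\mathcal E$ is defined by $\mathcal E(2\alpha-\sin2\alpha)=\frac43\sin^3\alpha$ for $0\le\alpha\le\pi/2$, and by $\mathcal E=\frac43$ beyond $\pi$.

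Let the state have the momentum $P$ that belongs to $\beta$, and set $\phi(a)=c\,\mathcal E(a)+(P-a)^2/2N$. Then $\phi'(p_*)=0$. On $(0,\pi)$ the function $\phi'$ is convex, because $\mathcal E''=-1/(4\sin\alpha)$ increases. Using $Nc=2(1-c^2)\sin\beta$, we also find
\[
-N\phi'(0^+)=P-Nc\ge2(\beta-\sin\beta)\ge p_*/4 .
\]
Hence $\phi'(a)/(a-p_*)\ge1/4N$ on $(0,\pi)$. The same is true for $a>\pi$, where $\phi'$ continues with slope $1/N$, and for $a<0$, where $\phi'\le(a-P)/N$. Therefore $\phi(P_D)-\phi(p_*)\ge(P_B-Nv)^2/8N$, and eq.~(\ref{dec}) yields
\begin{equation}
\delta\equiv E-E_*(P)\ge\frac X4+\frac{\|\zeta\|^2}{2(1+g)} .
\label{gap}
\end{equation}
Taking $\beta=\pi/2$ in the same argument shows that $E\ge E_*(\pi)$ if $\psi_D$ has a zero or if $|P|\ge\pi$.

% Distance from the soliton

The excess energy $\delta$ controls the distance from the soliton, uniformly as it widens. Let $0<A\le P_0/N$, so that $\kappa\asymp g\asymp A^2$, and suppose that $\varepsilon\equiv\delta/A^4$ is small. By eq.~(\ref{X}), $X$ is the energy of $b$ above the ground state $B$ of the focusing NLSE with coupling $g$. The stability theory of that ground state \cite{Weinstein} says that if $X/\kappa^2$ is small, then up to a constant phase $b=(B+\chi)(x-z)$, with $\|\chi'\|^2+\kappa^2\|\chi\|^2\lesssim X$. By scaling, the constant is independent of $\kappa$. A shift of $z$ by $O(\|\chi\|/\kappa)$ preserves this bound, so we may fix $z$ by
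\begin{equation}
\int m\tanh\kappa y=0,\qquad y=x-z .
\label{centre}
\end{equation}
A subscript $1$ on a field will denote its deviation from the soliton centred at $z$.

The Sobolev inequality gives $\|\chi\|_4^2\lesssim\delta/A^3$, and so $\|m_1\|\lesssim\sqrt\delta/A$. Since $\zeta=(1+g)m_1-h_1=\eta_1+gm_1$, eq.~(\ref{gap}) gives $A\|h_1\|+\|\eta_1\|\lesssim\sqrt\delta$. The energy bounds $\|h_1'\|$, so $\|h_1\|_\infty^2\le\|h_1\|\|h_1'\|$ is small, and $n$ is bounded away from zero. With $\sigma=s+vh/n$, eq.~(\ref{dec}) can be rewritten as
\[
\delta=X+\frac{\|\zeta\|^2}{2(1+g)}+\frac12\int n\sigma^2+\Phi[h]-\Phi[h_*],\qquad
\Phi[h]=\int\frac{h'^2/4+h^2(\kappa^2-c^2h)}{2n}.
\]
Because $h_*$ is a critical point of $\Phi$,
\[
\Phi[h]-\Phi[h_*]=\int\frac{h_1'^2}{8n}+O\Bigl(A^4\|h_1\|\|h_1'\|+(A^4+A^2\|h_1\|_\infty)\|h_1\|^2\Bigr).
\]
This first gives $\|h_1'\|+\|\sigma\|\lesssim\sqrt\delta$, and then
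\begin{gather}
\|\chi'\|+A^2\|\chi\|+A\|m_1\|+A\|h_1\|+\|h_1'\|+\|\eta_1\|+\|s_1\|+\|\sigma\|+\|\tilde\jmath\|/A\lesssim\sqrt\delta,\nonumber\\
\|h\|_\infty\lesssim A^{3/2},\qquad \|M_1\|_\infty\le\|m_1\|_1\lesssim\sqrt\varepsilon,\qquad \|s_1+vh_1-\sigma\|\lesssim A\sqrt\delta,\label{bounds}\\
\delta=X+\int\bigl(\tfrac18h_1'^2+\tfrac12\sigma^2+\tfrac12\eta_1^2\bigr)+O(A\delta).\label{quad}
\end{gather}

% The corrected energy

We next follow $\delta$ in time. The mean gradient $f=N^{-1}\int V_B'm$ gives $\dot A=-f$. With $\Sigma=\|(x-\bar x)\psi_B\|$ we have $\|(V_B'-f)\psi_B\|\lesssim F^2\Sigma$, and hence
\begin{equation}
\dot\delta=-\int V_B'\tilde\jmath=f\,(P_D-p_*)+O(F^2\Sigma\sqrt\delta),\qquad |\dot\Sigma|\lesssim\sqrt\delta,\qquad |\dot f|\lesssim F^2 .
\label{ddelta}
\end{equation}
The term $P_D-p_*$ is linear in the deviation from the soliton. We will write it as a time derivative plus a quadratic remainder. That remainder is as large as $\delta/A$, which could make $\delta$ grow by an uncontrolled power of $1/A$. The key step is to give it a favourable sign. (Correcting an energy by a localized virial is a device familiar from blow-up theory \cite{RS}.) For now we assume that $f\asymp F$, that $\varepsilon$ is small, and that $r\equiv A/F^{1/5}\ge T$ with $T$ large.

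Let $\partial=d/dA$, $k=\partial\kappa/\kappa$ and $\ell=\partial p_*/N=1-\partial v$. Then $0\le k\lesssim1/A$, $kv=2+O(A^2)$ and $\ell=O(A^2)$. The soliton changes by a dilation and by a change of depth:
\begin{gather}
\partial B=k(yB'+B/2),\qquad \partial h_*=k(yh_*)'+\Lambda',\qquad \partial s_*=k(ys_*)'+\Theta',\label{tangent}\\
\Lambda=k\kappa\tanh\kappa y,\qquad \Theta=-\partial\beta\,\tanh(\kappa y)/n_* .\nonumber
\end{gather}
Here $|\Lambda|\lesssim A$, $|\Theta|\lesssim1$, and $|\partial\Lambda|+|\partial\Theta|\lesssim1+A^{-1}e^{-\kappa|y|}$. Each $y$ derivative of $\Lambda$ or $\Theta$ gains a factor $A^2$ and is localized within the soliton.

Put $\nu=\dot z-v$ and $\mathsf p=\tilde\jmath-hs$. Differentiating eq.~(\ref{centre}) gives $|\nu|\lesssim(1+F/A^5)\sqrt\delta\lesssim\sqrt\delta$. At fixed $y$, eqs.~(\ref{gp}) imply
\begin{equation}
\dot m=\nu m'-\tilde\jmath\,',\qquad \dot h=\nu h'+S_s',\qquad \dot s=\nu s'+S_h',\qquad
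\dot{\mathsf p}=\nu\mathsf p'-\Pi'-(V_B'-f+f\ell)m ,
\label{laws}
\end{equation}
where
\begin{gather*}
S_s=ns+vh=n\sigma,\qquad S_h=vs-\frac{s^2}2-\eta+\frac{h'^2}{8n^2}+\frac{(\ln n)''}4,\qquad \Pi=2\mathsf e+\mathsf d+\frac{(\ln n-\eta)''}4,\\
\mathsf e=\frac{|b'|^2}2+\frac{h'^2}{8n}+\frac{ns^2}2+vhs+\frac{\eta^2}2,\qquad
\mathsf d=\frac{h'^2}{8n^2}-\frac{s^2}2-vhs-\frac{\eta^2}2 .
\end{gather*}
The fluxes $S_s$, $S_h$ and $\Pi$ vanish on the soliton, and $\int\mathsf e=\int\mathsf e_*+\delta$.

Choose an even cutoff $\varphi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, with $\sqrt\varphi$ and $\sqrt{1-\varphi}$ smooth. Let $w_R(y)=\int_0^y\varphi(y'/R)\,dy'$. We take $w=w_R$ with $R=r/A^2$, which is of order $r$ soliton widths, and $\omega=\varphi(Fy)$, whose range is the distance that sound travels during the motion. Define
\begin{equation}
G=\int w\,(k\mathsf p-\ell m)-\int\omega\,(\Lambda s+\Theta h+M_1\eta_1).
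\end{equation}
We claim that
\begin{gather}
F|G|\lesssim\sqrt\delta\,\bigl(\sqrt F+F/A^3\bigr)+r^{-4}\delta,\label{Gsize}\\
\dot G\ge P_D-p_*-k\int w\,(V_B'-f)m-C\mathcal R,\qquad
\mathcal R=\delta\Bigl(1+\frac{\sqrt\varepsilon+r^{-2}}A\Bigr)+\sqrt\delta\Bigl(\sqrt F+\frac F{A^4}\Bigr)+\frac{F^2}{A^7}.\label{Gdot}
\end{gather}
The soliton's tails in $|y|>R$ contribute to $\dot G$ at most $A^3$ times a factor exponentially small in $r$. This is $O(A^3r^{-10})=O(F^2/A^7)$, and we absorb such terms in $\mathcal R$ without further mention.

For any odd weight $a$ with $|a|\lesssim\min(|y|,R)$, parity and eqs.~(\ref{bounds}) give
\[
\Bigl|\int a\,\mathsf p\Bigr|+A^2\Bigl|\int a\,m\Bigr|\lesssim\frac{\sqrt\delta+R\delta}{A^2}.
\]
In the second integral of $G$ the soliton values also drop out by parity. Writing $h_1=m_1-\eta_1$ and using $\|\omega\|\lesssim F^{-1/2}$, we bound it by $C(\sqrt{\delta/F}+\sqrt\varepsilon)$. This proves eq.~(\ref{Gsize}).

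The same estimates apply to the terms of $\dot G$ that come from $f\ell m$ in eqs.~(\ref{laws}), and from the time dependence of $k,\ell,w,\Lambda,\Theta$. These terms total $O(F(\sqrt\delta+R\delta)/A^4+\sqrt{F\delta})=O(\mathcal R)$. Removing $\omega$ from the flux terms $\int[(\omega\Lambda)'S_h+(\omega\Theta)'S_s]$ costs $O(\sqrt{F\delta})$, after one integration by parts of $(\ln n)''$. Thus
\begin{gather}
\dot G=\mathcal V-\nu\mathcal B-\frac d{dt}\int\omega M_1\eta_1-k\int w\,(V_B'-f)m+O(\mathcal R),\label{split}\\
\mathcal V=\int w'(k\Pi-\ell\tilde\jmath)+\int(\Lambda'S_h+\Theta'S_s),\qquad
\mathcal B=\int w'(k\mathsf p-\ell m)-\int[(\omega\Lambda)'s+(\omega\Theta)'h].\nonumber
\end{gather}
By eqs.~(\ref{tangent}), $N\ell=\partial p_*=kp_*-\int(\Lambda's_*+\Theta'h_*)$. Also $\int\mathsf p=p_*$ and $\int m=N$ exactly. Up to tails, then,
\[
\mathcal B=-\int(1-w')(k\mathsf p-\ell m)-\int[(\omega\Lambda)'s_1+(\omega\Theta)'h_1]=O(\delta/A^3+\sqrt\delta),
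\]
and so $\nu\mathcal B=O(\mathcal R)$.

In $\mathcal V$, the term $k\int w'''(\ln n-\eta)$ is $O(\delta/Ar^2)$, because $\ln n-\eta=-m+O(h^2)$. The term $\ell\int(1-w')\tilde\jmath$ is $O(\delta)$. Using $\int\tilde\jmath=p_*-P_D$ and $\ell+\partial v=1$, we obtain
\begin{gather}
\mathcal V=P_D-p_*+2k\delta+\mathcal Q-\mathcal Q_*-k\int(1-w')(2\mathsf e+\mathsf d)+O(\mathcal R),\label{V}\\
\mathcal Q[h,s,\eta]=\int\bigl(k\mathsf d+\Lambda'S_h+\Theta'S_s+\partial v\,hs\bigr).\nonumber
\end{gather}
The functional $\mathcal Q$ is stationary at the soliton. (To see this, let $S[b,h,s]=\int(\mathsf e+\kappa^2m/2)$. The soliton is a critical point of $S$, the functional derivatives in $h$ and $s$ are $S_h$ and $S_s$, and $\int(2\mathsf e+\mathsf d)$ is the derivative of $S$ along the dilation $(yb'+b/2,(yh)',(ys)')$. By eqs.~(\ref{tangent}), the first variation of $\int[k(2\mathsf e+\mathsf d)+\Lambda'S_h+\Theta'S_s]$ is the Hessian of $S$ applied to $\partial(B,h_*,s_*)$. Differentiating the soliton's equation in $A$ shows that this equals the first variation of $-\int(k\kappa^2m+\partial v\,hs)$. But $2k\int\mathsf e$ has the same first variation as $-k\kappa^2\int m$, so that of $\mathcal Q$ vanishes. Since $B>0$, the fields $h,s,\eta$ can be varied independently.)

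Only the quadratic Taylor remainder of $\mathcal Q$ is therefore left. By eqs.~(\ref{bounds}), the terms containing $\Lambda'$ and $\Theta'$ contribute $O(\delta)$ to it. Since $kv-\partial v=kv/2+O(A^2)$ and $kv/2=1+O(A^2)$,
\begin{align}
\mathcal Q-\mathcal Q_*&=k\int\bigl(\tfrac18h_1'^2-\tfrac12s_1^2-\tfrac12\eta_1^2\bigr)-(kv-\partial v)\int h_1s_1+O(\delta)\nonumber\\
&=k\int\bigl(\tfrac18h_1'^2-\tfrac12\sigma^2-\tfrac12\eta_1^2\bigr)+\int m_1\sigma+O(\delta).\label{Q}
\end{align}
Let $\mathsf a=\frac38h_1'^2+\frac12\sigma^2+\frac12\eta_1^2$. Equations~(\ref{quad}) and (\ref{Q}) give
\[
2k\delta+\mathcal Q-\mathcal Q_*=k\Bigl(2X+\int\mathsf a\Bigr)+\int m_1\sigma+O(\delta).
\]
On the other hand, $(n-\frac12)s^2+vhs\le\frac12(s+vh)^2+|h|s^2$, so that
\[
k\int(1-w')(2\mathsf e+\mathsf d)\le k\int(1-w')\bigl(|b'|^2+\mathsf a\bigr)+O(\mathcal R).
\]
Now put $u=1-w'$, so that $u'^2\lesssim u/R^2$. Keeping only the fraction $u$ of the square in eq.~(\ref{X}), we find
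\begin{align*}
2X&\ge\int u\bigl(|b'|^2-gm^2\bigr)+\int\bigl(ug^2M^2-u'gM\bigr)m\\
&\ge\int u|b'|^2-\int_{|y|>R}\bigl(gm^2+CR^{-2}m\bigr).
\end{align*}
Apart from tails, the last integral is $O(\delta\varepsilon+\delta r^{-2})$. Inserting these three relations in eq.~(\ref{V}) gives
\begin{equation}
\mathcal V\ge P_D-p_*+\int m_1\sigma-C\mathcal R .
\label{Vlow}
\end{equation}

The indefinite term $\int m_1\sigma$ couples sound to deformations of the bright component. The last term of $G$ was included to cancel it. We have
\[
\dot M_1=\nu m-\tilde\jmath+f\partial M_*,\qquad \dot\eta_1=\nu\eta'-(\tilde\jmath+n\sigma)'+f\partial\eta_* ,
\]
together with $\|m\|\lesssim A$, $\|\eta\|\lesssim A^2$, $\|\partial M_*\|\lesssim A^{-2}$ and $\|\partial\eta_*\|_1\lesssim A$. One integration by parts then gives
\[
\frac d{dt}\int\omega M_1\eta_1=\int\omega\,n\,m_1\sigma+O\bigl(\delta+\sqrt{F\delta}+F\sqrt\delta/A^2\bigr)=\int m_1\sigma+O(\mathcal R).
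\]
In the last step we used $\|h\|_\infty\lesssim A^{3/2}$, and $\|\chi\|_4^2\|\sigma\|\lesssim\delta\sqrt\varepsilon/A$ where $\omega\ne1$. With eqs.~(\ref{split}) and (\ref{Vlow}), this proves eq.~(\ref{Gdot}).

% Validity of the equation of motion

The adiabatic estimate now follows. For large $C_1$ and $T$, eq.~(\ref{Gsize}) shows that
\[
\mathcal L\equiv\delta-fG+F^2\Sigma^2+C_1\bigl(F+F^2/A^6\bigr)\asymp\delta+F^2\Sigma^2+F+F^2/A^6 .
\]
The tidal term in eq.~(\ref{Gdot}) is at most $Ck\|w\psi_B\|F^2\Sigma\lesssim F\sqrt{\mathcal L}/A^3+r^{-4}\mathcal L$. Combining eqs.~(\ref{ddelta}) and (\ref{Gdot}) with $\dot A=-f$, we get
\begin{equation}
-\frac{d\sqrt{\mathcal L}}{dA}\lesssim\sqrt{\mathcal L}\,\Bigl(1+\frac{\sqrt\varepsilon+r^{-2}}A\Bigr)+\frac F{A^4}.
\end{equation}
Suppose the initial value satisfies $\mathcal L_{\rm in}\le KF^{4/5}$. As long as our assumptions hold and $\int\sqrt\varepsilon\,|dA|/A\le1$, Gronwall's inequality gives
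\begin{equation}
\mathcal L\lesssim\mathcal L_{\rm in}+F^2/A^6 .
\label{L}
\end{equation}
This in turn gives $\sqrt\varepsilon\lesssim\sqrt K\,r^{-2}+r^{-5}$. Both $\varepsilon$ and the integral are thus small if $T=T(K)$ is large. Conservation of $E+\int V_Bm$, and Taylor expansion about $\bar x$, give
\begin{equation}
E_*(NA)+NW(F\bar x)=-\delta+O(F^2\Sigma^2+F^2),\qquad f=F\bigl[W'(F\bar x)+O(F^2\Sigma^2)\bigr].
\label{cons}
\end{equation}
So $F\bar x$ stays close to $[\xi_0,0]$, and $f\asymp F$. By continuity, all our assumptions and eq.~(\ref{L}) persist until $r=T$.

For our initial state $\mathcal L_{\rm in}\lesssim F$. Hence
\begin{equation}
\delta\lesssim F+F^2/A^6,\qquad \Sigma\lesssim1+\int\sqrt\delta\,dt\lesssim F^{-1/2}.
\label{delta}
\end{equation}
Eliminating $\bar x$ from eqs.~(\ref{cons}) shows that $A$ obeys the same autonomous equation as $p/N$, up to an error $O(F\delta+F^2)$. That equation has Lipschitz constant $O(F)$, so $|A-p/N|\lesssim\int(\delta+F)|dA|\lesssim F$. Subtracting $E_*(p)+NW(Fq)=0$ from the first of eqs.~(\ref{cons}) then gives
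\begin{equation}
N\bigl[W(Fq)-W(F\bar x)\bigr]=\delta+O(F).
\label{pos}
\end{equation}
Since $A\asymp F|t|$, this proves eq.~(\ref{main}) for $\tau\le-T$, after enlarging $T$.

The bound on the shape in (a) is $\|\chi\|^2\lesssim\varepsilon$. For the centre, $N(\bar x-z)=\int ym_1$ gives $|\bar x-z|\lesssim\sqrt\varepsilon\,(\Sigma+A^{-2})$, which is $O(A^{-2})$ while $A\ge F^{1/6}$. For smaller $A$ we integrate $|\dot{\bar x}-\dot z|\lesssim\sqrt\delta\lesssim F/A^3$, with the same result. Together with eq.~(\ref{pos}), this gives $|z-q|\lesssim A^{-2}\asymp\kappa^{-1}$.

% Passage through zero momentum

We turn to the passage through $A=0$. Put $\lambda=F^{1/5}$, and fix a bounded interval of $\tau$ containing $-T$, on which constants may now depend. The inequalities $|\dot E|\le\|V_B'\psi_B\|\sqrt{2E}$ and $|\dot{\bar x}|+|\dot\Sigma|\lesssim\sqrt E$ give $E\lesssim\lambda^2$ and $|\bar x|+\Sigma\lesssim\lambda^{-3}$. Therefore $n\to1$ uniformly as $F\to0$, while $f=F[1+O(\lambda^2)]$ and $A=-\lambda\tau+O(\lambda^3)$. With $\hat b=e^{-iAx}\psi_B$ and $\hat\jmath=j-Am$,
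\begin{gather}
\hat E\equiv E-\frac{NA^2}2=\frac12\int\bigl(|\hat b'|^2+|\psi_D'|^2+\eta^2\bigr)+A\int hs,\nonumber\\
\frac{d\hat E}{dt}=-f\int hs+O\bigl(\lambda^7\|\hat b'\|\bigr).
\label{Ehat}
\end{gather}
We have $\|h\|\le\|\eta\|+\|m\|$ and $\|m\|^2\lesssim\|\hat b'\|$. By Young's inequality, for a large constant $C_2$,
\[
C_2+\hat E/\lambda^4\asymp1+\lambda^{-4}\bigl(\|\hat b'\|^2+\|\psi_D'\|^2+\|\eta\|^2\bigr).
\]
The $\tau$ derivative of the left side is bounded by a multiple of the right side. Both are bounded at $\tau=-T$, and so they stay bounded. It follows that $\delta\lesssim\lambda^4$ and $|\dot\Sigma|\lesssim\lambda^2$, so that $\Sigma\lesssim F^{-1/2}$ still. The derivation of eq.~(\ref{pos}) then continues to apply, and this completes (a).

Now pass to the falling frame. Let $\dot x_0=A$, with $x_0=q$ at $\tau=-T$, so that $x_0-q=O(1/\lambda)$. Put $Y=\lambda^2(x-x_0)$, $s=\lambda^3\hat s$, $\eta=\lambda^3\hat\eta$, and
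\[
\psi_B=\lambda\,e^{i[A(x-x_0)+\theta+\vartheta(t)]}\,U_F(Y,\tau),\qquad \dot\vartheta=A^2/2-V_B(x_0).
\]
In the variable $Y$, $U_F$ is bounded in $H^1$, and $\hat s$, $\hat\eta$ and $\lambda^{-1}\partial_Y\sqrt n$ are bounded in $L^2$. Dividing out the dark phase $\theta$ removes the large potential $\hat\eta/\lambda$. Indeed eqs.~(\ref{gp}) give
\begin{gather*}
i\partial_\tau U_F=-\tfrac12(\partial_Y+i\lambda\hat s)^2U_F+\Bigl[\frac A\lambda\hat s-\frac{\lambda^2\hat s^2}2+\frac{\partial_Y^2\sqrt n}{2\sqrt n}+O(\lambda|Y|+\lambda^2Y^2)\Bigr]U_F,\\
\lambda^2\partial_\tau\hat\eta=-\partial_Y\Bigl[n\hat s+\frac A\lambda\bigl(|U_F|^2-\lambda\hat\eta\bigr)+\frac{\hat\jmath}{\lambda^3}\Bigr],
\end{gather*}
where $\hat\jmath/\lambda^3=O(\lambda)$ in $L^2(dY)$.

The first equation bounds $\partial_\tau U_F$ in $H^{-1}_{\rm loc}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $U_F$ converges locally uniformly on the whole $(Y,\tau)$ plane to some $U$. The second equation shows that $\hat s$ converges weakly to $\tau|U|^2$. In the first equation only the Laplacian and $A\hat s/\lambda$ survive, and so $U$ solves eq.~(\ref{inner}). Solutions bounded in $H^1$ are, in one dimension, continuous in $H^1$ and obey the usual balance laws. In particular $\int|U|^2$ is constant. By (a) it tends to $N$ as $\tau\to-\infty$. No atoms are therefore lost in the limit, and $U_F\to U$ in $L^2$ and $L^4$, uniformly on bounded intervals of $\tau$.

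By eqs.~(\ref{small}), $\delta/\lambda^4=\hat E/\lambda^4+N^3\tau^4/24+o(1)$. By eq.~(\ref{Ehat}), the $\tau$ derivative of $\hat E/\lambda^4$ converges weakly to $-\tau\int|U|^4$. Since
\begin{equation}
Z_\tau=-\tau\int|U|^4+N^3\tau^3/6,
\label{Zdot}
\end{equation}
$\delta/\lambda^4$ converges, along a further subsequence, to $Z$ plus a constant. The constant is non-negative, by $ns^2/2+Ahs\ge-A^2h^2/2n$ and weak lower semicontinuity. Equation~(\ref{X}) with $g=\tau^2$ gives $Z\ge0$, and eq.~(\ref{delta}) bounds the limit by $C\tau^{-6}$ for $\tau\le-T$. The constant is therefore zero. With eq.~(\ref{pos}), this proves (b).

% Irreversibility

Equation~(\ref{inner}) is symmetric under time reversal, so one might expect the soliton to reassemble. A virial identity shows that it does not. (For a different inelastic effect of slowly varying coefficients, see Ref.~\cite{Munoz}.) Let $J=\im\bar UU_Y$. As before $\|J\|_1^2\le2NZ$, so the conserved momentum $\int J$ is zero. For large $|\tau|$, wherever $Z/\tau^4$ is small, $U$ is a soliton of inverse width $N\tau^2/2$ plus a remainder $\chi$. With its centre $Y_0$ defined as in eq.~(\ref{centre}),
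\begin{equation}
\|\chi_Y\|^2+\tau^4\|\chi\|^2+|dY_0/d\tau|^2\lesssim Z .
\label{chi}
\end{equation}
In particular $Y_0$ is bounded as $\tau\to-\infty$. The momentum balance and eq.~(\ref{Zdot}) give, for fixed $R$,
\[
\frac d{d\tau}\Bigl(2\int w_RJ+\tau Z\Bigr)=5Z-\int(1-w_R')\bigl(2|U_Y|^2-\tau^2|U|^4\bigr)-\frac12\int w_R'''|U|^2 .
\]
Uniformly in large $R$, the last two terms are bounded on bounded intervals, and are $O(\tau^{-6})$ as $\tau\to-\infty$ by eq.~(\ref{chi}). At fixed $\tau$ they vanish as $R\to\infty$. The bracket on the left vanishes as $\tau\to-\infty$. Dominated convergence therefore yields
\begin{equation}
\lim_{R\to\infty}2\int w_RJ=5I-\tau Z,\qquad I(\tau)=\int_{-\infty}^\tau Z\,d\tau' .
\label{virial}
\end{equation}
Since $Z(0)=\frac12\|U_Y\|^2>0$, we have $I>0$ for $\tau\ge0$. If $Z$ vanished at such a time, so would $J$, and eq.~(\ref{virial}) would give $I=0$. This proves the first part of (c).

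Suppose next that $Z\lesssim\tau$ for large $\tau$. Then $N_{\rm out}\equiv\int_{|Y-Y_0|>1}|U|^2\lesssim\tau^{-3}$. Let $J_R=\int w_R(Y-Y_0)J$, whose limit as $R\to\infty$ is unaffected by the shift because $\int J=0$. For $R\ge2$ let $u=w_R'-w_1'\ge0$, evaluated at $Y-Y_0$. Its square root is Lipschitz, uniformly in $R$. Using $\int u|U|^4\le N_{\rm out}^{3/2}\|(\sqrt u\,U)_Y\|$ and Young's inequality, we find
\begin{align*}
\frac d{d\tau}(J_R-J_1)&=\int u\Bigl(|U_Y|^2-\frac{dY_0}{d\tau}J-\frac{\tau^2}2|U|^4\Bigr)-\frac14\int u''|U|^2\\
&\ge-C\bigl(\tau N_{\rm out}+\tau^4N_{\rm out}^3\bigr)\ge-C\tau^{-2}.
\end{align*}
By eq.~(\ref{chi}), $|J_1|\lesssim1/\tau$ and $|J_R-J_1|\lesssim R/\tau$. Integrating from $\tau$ to $+\infty$ thus gives $J_R\le C/\tau$, uniformly in $R$. Equation~(\ref{virial}) becomes $5I-\tau I_\tau\le C/\tau$. As $I\ge I(0)>0$, eventually $\tau I_\tau\ge4I$, and so $I\gtrsim\tau^4$. This contradicts $Z\lesssim\tau$, and completes (c).

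For a uniform force, $E+NF\bar x=0$ and $q=-E_*(NFt)/NF$. The limits of $\psi_D$ at infinity do not change in time, so $P=-NFt$ modulo $2\pi$ whenever $\psi_D$ has no zero. By eq.~(\ref{gap}) and the sentence after it,
\[
NF(q-\bar x)=E-E_*(NFt)\ge0
\]
at all times. Suppose that along a sequence $F\to0$ this quantity is at most $KF^{4/5}$ at times $t_F\in[0,|t_0|]$. At those times $E<E_*(\pi)$, so $P=-NFt_F$ exactly and the quantity equals $\delta$. Pass to a subsequence as in (b), along which $\tau_F=F^{4/5}t_F$ has a finite or infinite limit.

If $\tau_F\to\infty$, apply eq.~(\ref{L}) to the time-reversed solution $\bar\psi_{D,B}(x,-t)$, starting from $-t_F$. This is allowed because for a uniform force $f=F$, and all terms containing $\Sigma$ can be dropped. We obtain $Z\lesssim K+1$ for all $\tau\ge T(K)$, contrary to (c). If instead $\tau_F$ has a finite limit, then $\delta(t_F)/F^{4/5}$ tends to a value of $Z$, which is positive by (c). These two facts prove (d).

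% Traps

A simpler bound applies when both components are trapped, and it bears on the escape reported in Ref.~\cite{BA}. For a finite cloud of total density $\rho$, we have $|\psi_D'|^2+|\psi_B'|^2\ge[(\sqrt\rho)']^2$. Conservation of energy then gives, exactly and for all time,
\[
\int(V_B-V_D)\,m\le G_0 ,
\]
where $G_0$ is the initial energy above the one-component ground state with the same total number of atoms. For harmonic traps with $V_B=\gamma V_D$ and $\gamma>1$, the equation of Busch and Anglin predicts runaway from the centre when $N^2>4/[\gamma(\gamma-1)]$. In the local density approximation, a soliton at rest at the centre has $G_0=E_*(\pi)$. The ratio $E_*(\pi)/N$ decreases with $N$, and at the threshold it equals $(\gamma-1)(4\gamma-1)/6\gamma$. Within this approximation for $G_0$, the mean of $V_D$ over the bright atoms therefore never exceeds $(4\gamma-1)/6\gamma<2/3$, whereas the edge of the cloud lies at $V_D=1$. The bright atoms run away from the centre, but they do not leave the cloud as a body.

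% Conclusion

In summary, the adiabatic equation of motion of a driven dark--bright soliton is accurate on both its negative-mass and positive-mass branches, and it has a sharply defined end. That end is governed by eq.~(\ref{inner}), and it prevents an adiabatic Bloch oscillation at equal interaction strengths. Our proof requires a flat potential for the dark component and a non-zero initial velocity, which may be arbitrarily small but enters the constants. We have not shown that the limit $U$ is unique, nor determined what fraction of the bright atoms is eventually recaptured. Both are now questions about the single equation~(\ref{inner}).

\end{document}
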